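\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[The overdamped limit, uniformly in time and dimension]{Convergence of the Langevin dynamics toward its overdamped limit, uniformly in time and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

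\begin{abstract}
We study the overdamped limit of the kinetic Langevin dynamics with mass $\epsilon^2$. For convex, possibly singular potentials, we prove that the law of the position stays within Wasserstein distance $7\epsilon\sqrt{H_0}$ of the overdamped law at all times, where $H_0$ is the initial relative entropy. The bound is optimal up to the numerical constant. It does not involve the dimension, an upper bound on the Hessian, or a spectral gap. The proof doubles the time variable in two evolution variational inequalities and links the two times by a Brownian clock. As an application, we obtain the hydrodynamic limit of a uniformly convex anharmonic crystal of side $N$ coupled to Langevin heat baths, in every dimension and for every friction $\gamma_N\gg1/N$. This range of frictions cannot be enlarged.
\end{abstract}

\maketitle

\section{Introduction}

Consider the kinetic Langevin dynamics
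\begin{equation}\label{eq:kin}
\left\{\
\begin{aligned}
 &dX_t=\epsilon^{-1}v_t\,dt,\\
 &dv_t=-\epsilon^{-1}\nabla V(X_t)\,dt-\epsilon^{-2}v_t\,dt+\sqrt2\,\epsilon^{-1}dB_t
\end{aligned}
\right.
\end{equation}
for the position $X_t\in\R^n$ and the rescaled velocity $v_t\in\R^n$. Here $V$ is a potential, $B$ is a standard Brownian motion, and the temperature equals one. The parameter $\epsilon>0$ is the square root of the mass or, after a change of time, the inverse of the friction. As $\epsilon\to0$, the position approaches the overdamped dynamics
\begin{equation}\label{eq:over}
 dY_t=-\nabla V(Y_t)\,dt+\sqrt2\,dB_t .
\end{equation}
This is the Smoluchowski--Kramers approximation \cite{Kramers,Nelson,Freidlin}.

For a fixed system the limit is well understood. A variational proof is given in \cite{DLPS}. Wasserstein rates on bounded time intervals were obtained in \cite{ChoiTse,Huang}, where singular mean-field interactions are allowed, and an approach through $L^2$-hypocoercivity is developed in \cite{Blassel}. Long times have been treated at stationarity \cite{MR} and under coercivity and regularity conditions on the coefficients \cite{XZ}. There are also results for particular classes of stochastic wave equations \cite{CF,Nguyen}. The error bounds in these works depend on the system, through its dimension, derivatives of its force, moments, or a mixing rate. In statistical mechanics, however, the number of degrees of freedom diverges, the forces may be singular, and the relevant times grow with the size of the system. It is then natural to ask whether the approximation obeys a bound that is independent of all these features. To our knowledge this question has been open, even for convex potentials.

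A basic test case is the anharmonic crystal whose atoms are coupled to Langevin heat baths. Its overdamped version is the Ginzburg--Landau $\nabla\phi$ interface model. For that model, Funaki and Spohn \cite{FS} proved the hydrodynamic limit, Giacomin, Olla and Spohn \cite{GOS} identified the equilibrium fluctuations, and Armstrong and Dario \cite{AD} obtained rates. With inertia, diffusive hydrodynamic limits are known at fixed friction for interacting Ornstein--Uhlenbeck particles \cite{OV} and for one-dimensional chains \cite{LO}. We know of no such result for crystals in dimension $d\ge2$. There the Gibbs states are not product measures, and the pathwise contraction that drives the overdamped theory is lost.

Our aim is to settle both problems in the convex setting. Theorem~\ref{thm:main} shows that the laws of $X_t$ and $Y_t$ are at Wasserstein distance at most $7\epsilon\sqrt{H_0}$ for all $t$, where $H_0$ is the initial entropy relative to equilibrium. Since the entropy is extensive, this estimate survives the thermodynamic limit. It yields the hydrodynamic limit of the crystal even when the friction vanishes, down to the scale $1/N$ at which sound waves become visible (Theorem~\ref{thm:crystal}).

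The classical tools do not give such a bound. One of them replaces $X_t$ by $X_t+\epsilon v_t$, as in \cite{Kramers,ChoiTse}. This costs $\epsilon\sqrt n$ even at equilibrium, and it requires a modulus of continuity for $\nabla V$. Another is the modulated energy method for damped wave equations \cite{BNP}, in which derivatives of the limit solution enter the constants. We start instead from a second-order differential inequality for the squared Wasserstein distance between the law of $X_t$ and a \emph{fixed} measure. Inequalities of this kind were used for damped Euler equations in \cite{CCT}. For the Langevin dynamics they were introduced by Lu \cite{Lu}, and the form needed here is the kinetic evolution variational inequality of Li and Lu \cite[Theorem~1.2]{LiLu}. Those two papers use it to study convergence to equilibrium.

The difficulty is that our comparison measure moves. Inserting the overdamped law into the second-order inequality produces mixed time derivatives of the Wasserstein distance, for which no bound is available. We therefore keep two separate times, in the manner of Kru\v zkov \cite{Kruzkov}. Half the squared distance $w(r,s)$ between the kinetic law at time $r$ and the overdamped law at time $s$ satisfies, for convex $V$,
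\[
 \epsilon^2\partial_r^2w+\partial_rw+\partial_sw\le\epsilon^2k(r),\qquad \int_0^\infty k\le H_0 .
\]
The new step is to read the left-hand side as the generator of a random clock, $r=s+\sqrt2\,\epsilon\beta_s$ with $\beta$ a Brownian motion, and to stop this clock when it shows the prescribed time. No mixed derivative appears. The argument can be viewed as a nonlinear counterpart of the transmutation formulas that express heat semigroups through wave propagators \cite{Hersh}.

Section~\ref{sec:main} states the results and recalls the tools. Section~\ref{sec:clock} proves a comparison principle by means of the Brownian clock. Section~\ref{sec:proofs} applies it to prove Theorem~\ref{thm:main}, Corollary~\ref{cor:fdd} and Theorem~\ref{thm:crystal}. Section~\ref{sec:concl} contains concluding remarks.

\textbf{Notations.} We write $\cP_2$ for the probability measures with finite second moment and $W$ for the quadratic Wasserstein distance. Absolutely continuous measures are identified with their densities. The relative entropy is $H(\cdot\,|\,\cdot)$, and $S(\rho)=\int\rho\log\rho\,dx$. The standard Gaussian measure on $\R^n$ is $\kappa$, and $A:A'=\tr(A^\top A')$. Weak convergence of measures is tested against bounded continuous functions.

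\section{Main results}\label{sec:main}

\subsection{A universal error bound}

Let $\Omega\subset\R^n$ be open and convex, let $V\in C^2(\Omega)$, and set $V=+\infty$ outside $\Omega$. We assume that, for some $K\ge0$, $c_1>0$ and $c_2\in\R$,
\begin{equation}\label{eq:assump}
 \nabla^2V\ge-KI,\qquad V(x)\ge c_1|x|-c_2,\qquad V(x)\to+\infty\ \text{ as }x\to\partial\Omega .
\end{equation}
For convex $V$, the second condition only says that $e^{-V}$ is integrable. The energy $V(x)+|v|^2/2$ has compact sublevel sets in $\Omega\times\R^n$, and the generator of \eqref{eq:kin} maps it to a function bounded above by $n/\epsilon^2$. Hence \eqref{eq:kin} has a unique global solution. Put
\[
 \mu=Z^{-1}e^{-V}dx,\qquad \pi=\mu\otimes\kappa,\qquad F(\rho)=H(\rho\,|\,\mu),
\]
where $Z$ normalizes $\mu$. By the \emph{overdamped flow} we mean the Wasserstein gradient flow of $F$, recalled in Lemma~\ref{lem:flow}. For $\Omega=\R^n$ it is the law of the solution of \eqref{eq:over}; see \cite{JKO,AGS,ASZ}.

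\begin{theorem}\label{thm:main}
Assume \eqref{eq:assump} and $8K\epsilon^2\le1$. Let $(X_0,v_0)$ have a law $f_0\in\cP_2(\R^{2n})$ with $H_0:=H(f_0\,|\,\pi)<\infty$. Let $\rho^\epsilon_t$ be the law of $X_t$, and let $\rho_t$ be the overdamped flow with $\rho_0=\rho_0^\epsilon$. Then
\begin{equation}\label{eq:main}
 W(\rho_t^\epsilon,\rho_t)\le7\,\epsilon\,e^{2Kt}\sqrt{H_0}\qquad\text{for all }t\ge0 .
\end{equation}
In particular, if $V$ is convex, then $\sup_{t\ge0}W(\rho_t^\epsilon,\rho_t)\le7\epsilon\sqrt{H_0}$ for every $\epsilon>0$.
\end{theorem}

The proof is given in Section~\ref{subsec:main}. The initial velocities need not be close to a Maxwellian.

\begin{remark}
The estimate is optimal up to its numerical constant. Take $V=\omega^2|x|^2/2$ and $f_0=\mu\otimes\mathcal N(v_*,I)$, so that $H_0=|v_*|^2/2$ and $\rho_t=\mu$. The mean $y=\E X$ solves $\epsilon^2y''+y'+\omega^2y=0$ with $y(0)=0$ and $y'(0)=v_*/\epsilon$. Therefore
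\[
 \liminf_{\omega\to0}W(\rho^\epsilon_t,\rho_t)\ge\sqrt2\,\epsilon\,(1-e^{-t/\epsilon^2})\sqrt{H_0},
\]
and the best constant lies between $\sqrt2$ and $7$.
\end{remark}

At equilibrium, the theorem also controls joint laws at several times.

\begin{corollary}\label{cor:fdd}
Assume \eqref{eq:assump} with $\Omega=\R^n$ and $K=0$. Let $(X,v)$ and $Y$ be the stationary solutions of \eqref{eq:kin} and \eqref{eq:over}, with one-time laws $\pi$ and $\mu$. If $|g_i|\le1$ and $\Lip g_i\le\ell$ for $i=1,\dots,J$, then for all $0\le t_1\le\dots\le t_J$,
\[
 \Big|\E\prod_{i=1}^Jg_i(X_{t_i})-\E\prod_{i=1}^Jg_i(Y_{t_i})\Big|\le4J^2\ell\,\epsilon .
\]
\end{corollary}

The proof is in Section~\ref{subsec:fdd}.

\begin{remark}
Here are two examples with unbounded Hessians.

(a) For the one-dimensional log-gas, $V=\frac12\sum_ix_i^2-b\sum_{i<j}\log(x_j-x_i)$ on $\{x_1<\dots<x_n\}$ with $b>0$. This satisfies \eqref{eq:assump} with $K=0$. If $H_0\le C_0n$, the error per particle $n^{-1/2}W(\rho^\epsilon_t,\rho_t)$ is at most $7\sqrt{C_0}\,\epsilon$, for all $n$, $b$ and $t$.

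(b) Galerkin truncations of the stochastic damped wave equation with exponential interaction have the form \eqref{eq:kin}, with $V(\phi)=\frac12\|\phi\|_{H^1}^2+\int e^{b\phi-c}$ on a space of trigonometric polynomials with the $L^2$ norm. This $V$ is convex for every coupling $b$ and every renormalization constant $c$. So both bounds above are uniform in the ultraviolet cutoff.
\end{remark}

\subsection{Weakly damped anharmonic crystals}

Let $d\ge1$, $N\ge3$ and $\Lambda_N=(\mathbb Z/N\mathbb Z)^d$. Let $U\in C^2(\R)$ be convex, with $U(z)\to\infty$ as $|z|\to\infty$, and set
\[
 V_N(\phi)=\sum_{x\in\Lambda_N}\sum_{i=1}^dU(\phi_{x+e_i}-\phi_x),\qquad\phi\in\R^{\Lambda_N}.
\]
The crystal with friction $\gamma=\gamma_N>0$ evolves by
\begin{equation}\label{eq:crystal}
 d\phi=p\,ds,\qquad dp=-\nabla V_N(\phi)\,ds-\gamma p\,ds+\sqrt{2\gamma}\,dB .
\end{equation}
We compare it with the $\nabla\phi$ dynamics $d\psi=-\nabla V_N(\psi)\,ds+\sqrt2\,dB$, started from $\psi(0)=\phi(0)$. The macroscopic profiles are
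\[
 h_N(t,\theta)=N^{-1}\phi_{\lfloor N\theta\rfloor}(\gamma N^2t),\qquad
 \hat h_N(t,\theta)=N^{-1}\psi_{\lfloor N\theta\rfloor}(N^2t),\qquad\theta\in\T^d=\R^d/\mathbb Z^d .
\]
A bar denotes the spatial average, and a circle denotes the centered part, as in $\phi^\circ=\phi-\bar\phi$. Let $\pi_N\propto e^{-V_N(\phi)-|p|^2/2}$ be the Gibbs measure on centered configurations. We assume that the initial data are square integrable and that, with $C_0$ independent of $N$,
\begin{equation}\label{eq:data}
 H\big(\Law(\phi^\circ(0),p^\circ(0))\,\big|\,\pi_N\big)\le C_0N^d,\qquad\E\,\bar p(0)^2\le C_0 .
\end{equation}
If $U$ is even and $0<c_-\le U''\le c_+$, we denote by $\Psi$ the surface tension of \cite{FS}. For $h_0\in L^2(\T^d)$, we then let $h$ be the solution of
\begin{equation}\label{eq:hydro}
 \partial_th=\dive\big(\nabla\Psi(\nabla h)\big),\qquad h(0)=h_0 .
\end{equation}

\begin{theorem}\label{thm:crystal}
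Assume \eqref{eq:data}.
\begin{enumerate}
\item[(i)] For all $N$ and $\gamma$, with $W$ the Wasserstein distance over $L^2(\T^d)$,
\[
 \sup_{t\ge0}W\big(\Law h_N^\circ(t),\Law\hat h_N^\circ(t)\big)\le\frac{7\sqrt{C_0}}{\gamma N}.
\]
\item[(ii)] Suppose that $U$ is even, that $0<c_-\le U''\le c_+$, and that $\E\|h_N(0)-h_0\|_{L^2}^2\to0$. If $N\gamma_N\to\infty$, then
\[
 \E\|h_N(t)-h(t)\|_{L^2(\T^d)}^2\to0\qquad\text{for every }t>0 .
\]
\item[(iii)] If $N\gamma_N$ has a finite limit, there are $U$ and initial data satisfying the other hypotheses of \textup{(ii)} for which its conclusion fails.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{subsec:crystal}. Part (i) includes quartic Fermi--Pasta--Ulam--Tsingou lattices and the Toda chain, $U(z)=e^{-z}+z$. No ergodic property of the Hamiltonian dynamics is used.

\begin{remark}
Fluctuations can be compared in the same way. For $G\in C(\T^d)$, the field $N^{-1-d/2}\sum_xG(x/N)\phi_x^\circ$ has Lipschitz constant at most $\|G\|_\infty/N$ as a function of $\phi^\circ$. By Corollary~\ref{cor:fdd}, bounded Lipschitz observables of these fields have the same multi-time equilibrium correlations for the two dynamics, up to $O(1/(\gamma N))$.
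\end{remark}

\subsection{Preliminaries}

We use the following standard properties of the relative entropy. It is jointly lower semicontinuous under weak convergence, and it does not increase when a Markov kernel is applied to both arguments. If a law $f$ on $\R^{2n}$ has position marginal $\nu$, then
\begin{equation}\label{eq:chain}
 H(f\,|\,\pi)=F(\nu)+H(f\,|\,\nu\otimes\kappa),
\end{equation}
and the last term is the average entropy of the conditional velocity laws. If $\chi$ has mean $m$, covariance $\Sigma$ and $H(\chi\,|\,\kappa)<\infty$, then $\Sigma>0$ and
\begin{equation}\label{eq:gauss}
 |m|^2+(\tr\Sigma-n-\log\det\Sigma)\le2H(\chi\,|\,\kappa),
\end{equation}
because Gaussians maximize the differential entropy at fixed covariance. Both terms on the left are nonnegative.

On $\cP_2$ we have $F(\rho)=S(\rho)+\int V\,d\rho+\log Z$. This functional is $(-K)$-convex along generalized geodesics \cite[Section~9.3]{AGS}, so the following holds.

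\begin{lemma}[Theorem 11.2.1 of \cite{AGS}]\label{lem:flow}
Let $\rho_0\in\cP_2$ with $F(\rho_0)<\infty$. There is a unique locally absolutely continuous curve $(\rho_s)_{s\ge0}$ in $\cP_2$ starting from $\rho_0$ such that
\begin{equation}\label{eq:evi}
 \frac{d}{ds}\frac12W^2(\rho_s,\sigma)\le F(\sigma)-F(\rho_s)+\frac K2W^2(\rho_s,\sigma)
\end{equation}
for every $\sigma\in\cP_2$ with $F(\sigma)<\infty$ and almost every $s$. Two such curves satisfy $W(\rho_s,\tilde\rho_s)\le e^{Ks}W(\rho_0,\tilde\rho_0)$. The metric speed $|\dot\rho|$ satisfies $F(\rho_s)+\int_0^s|\dot\rho|^2=F(\rho_0)$.
\end{lemma}

The contraction property shows that $e^{-Ks}|\dot\rho|(s)$ is nonincreasing. Hence $se^{-2Ks}|\dot\rho|^2(s)\le F(\rho_0)$. Using also $|\sqrt s-\sqrt t|\le|s-t|/\sqrt t$, we obtain for $s\ge0$ and $t>0$
\begin{equation}\label{eq:speed}
 W^2(\rho_0,\rho_s)\le sF(\rho_0),\qquad
 W(\rho_s,\rho_t)\le2\sqrt{F(\rho_0)}\,e^{K\max(s,t)}\frac{|s-t|}{\sqrt t}.
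\end{equation}

\begin{lemma}[Brenier, McCann; Theorems 2.12 and 4.8 of \cite{Villani}]\label{lem:brenier}
Let $\rho,\sigma\in\cP_2$ have densities, with $\rho>0$ everywhere. The optimal transport from $\rho$ to $\sigma$ is a map $T=\nabla\Phi$ with $\Phi:\R^n\to\R$ convex. The distributional Hessian of $\Phi$ is a nonnegative matrix-valued measure, and the density $A$ of its absolutely continuous part satisfies $\rho=(\sigma\circ T)\det A$ almost everywhere.
\end{lemma}

In particular, if $S(\rho)$ and $S(\sigma)$ are finite, then $\log\det A\in L^1(\rho)$ and
\begin{equation}\label{eq:MA}
 -\int\rho\log\det A\,dx=S(\sigma)-S(\rho).
\end{equation}
The last ingredient is used only for Theorem~\ref{thm:crystal}(ii).

\begin{lemma}[Funaki and Spohn \cite{FS}]\label{lem:FS}
Let $U\in C^2(\R)$ be even, with $0<c_-\le U''\le c_+$. If $\E\|\hat h_N(0)-h_0\|^2_{L^2}\to0$, then $\E\|\hat h_N(t)-h(t)\|^2_{L^2}\to0$ for every $t>0$, where $h$ solves \eqref{eq:hydro}.
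\end{lemma}

\section{A comparison principle for inertial curves}\label{sec:clock}

We work with $\epsilon=1$ in this section. The following definition lists the properties of the kinetic evolution that we need. They mimic those of a solution of $\ddot x+\dot x+\nabla F(x)=0$, with $k$ in the role of $|\dot x|^2$.

\begin{definition}\label{def:inertial}
A curve $(\nu_r)_{r\ge0}$ in $\cP_2$ is \emph{inertial with energy $\cE$} if there is a measurable function $k\ge0$ such that
\begin{subequations}
\begin{align}
 &k\le2\cE,\qquad\int_0^\infty k\,dr\le\cE,\qquad F(\nu_r)\le\cE\quad\text{for all }r\ge0,\label{eq:Ia}\\
 &W^2(\nu_r,\nu_{r'})\le(r'-r)\int_r^{r'}k\quad\text{for }0\le r<r',\label{eq:Ib}
\end{align}
and such that, for every $\sigma\in\cP_2$ with $F(\sigma)<\infty$, the function $D(r)=\frac12W^2(\nu_r,\sigma)$ satisfies
\begin{equation}\label{eq:Ic}
 D''+D'\le F(\sigma)-F(\nu_r)+KD+k\qquad\text{in }\mathcal D'(0,\infty).
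\end{equation}
\end{subequations}
\end{definition}

\begin{proposition}\label{prop:clock}
Let $8K\le1$. Let $\nu$ be inertial with energy $\cE$, and let $\rho$ be the overdamped flow with $\rho_0=\nu_0$. Then $W(\nu_t,\rho_t)\le7e^{2Kt}\sqrt{\cE}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Set $\nu_r=\nu_0$ and $k(r)=0$ for $r<0$, and define the continuous function
\[
 w(r,s)=\tfrac12W^2(\nu_r,\rho_s),\qquad(r,s)\in\R\times[0,\infty).
\]

\textbf{Step I.} We show that $u=e^{-2Ks}w$ satisfies
\begin{equation}\label{eq:doubled}
 (\partial_r^2+\partial_r+\partial_s)u\le k(r)+\cE\,\mathbf 1_{\{r<0\}}+\cE\sqrt{2s}\,\delta_0(r)
 \qquad\text{in }\mathcal D'(\R\times(0,\infty)).
\end{equation}
Fix $s>0$ and let $D=w(\cdot,s)$. By \eqref{eq:Ia} and \eqref{eq:Ib}, the curve $\nu$ is $\sqrt{2\cE}$-Lipschitz. So $D$ is locally Lipschitz, with $|D'(r)|\le\sqrt{2\cE}\,W(\nu_r,\rho_s)$ almost everywhere. By \eqref{eq:speed}, the limit of this upper bound as $r\downarrow0$ is at most $\cE\sqrt{2s}$.

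Let $0\le\zeta\in C_c^\infty(\R)$. Test \eqref{eq:Ic}, with $\sigma=\rho_s$, against $\zeta(r)\min(1,r/\delta)$ on $(0,\infty)$. This Lipschitz test function is admissible because $D'$ is locally bounded. Differentiating the cutoff produces the term $\delta^{-1}\int_0^\delta D'\zeta\,dr$ on the right-hand side. Letting $\delta\to0$, and using $D'=0$ for $r<0$, we find
\[
 D''+D'\le\mathbf 1_{\{r>0\}}\big(F(\rho_s)-F(\nu_r)+KD+k\big)+\cE\sqrt{2s}\,\delta_0\qquad\text{in }\mathcal D'(\R).
\]
For fixed $r\in\R$, inequality \eqref{eq:evi} with $\sigma=\nu_r$ gives
\[
 \partial_sw\le F(\nu_r)-F(\rho_s)+Kw .
\]
We add the two inequalities, which is legitimate by Fubini's theorem. For $r>0$ the values of $F$ cancel. For $r<0$ we use $F(\nu_0)-F(\rho_s)\le\cE$. Thus $(\partial_r^2+\partial_r+\partial_s-2K)w$ is bounded by the right-hand side of \eqref{eq:doubled}. That bound is nonnegative, so multiplying by $e^{-2Ks}\le1$ proves \eqref{eq:doubled}.

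\textbf{Step II.} Fix $t>0$. Let $\beta$ be an auxiliary real Brownian motion, and put
\[
 R_s=s+\sqrt2\,\beta_s,\qquad\tau=\inf\{s\ge0:R_s=t\}.
\]
Then $\tau<\infty$ almost surely. We claim that
\begin{equation}\label{eq:stopped}
 \E\big[e^{-2K\tau}W^2(\nu_t,\rho_\tau)\big]\le8\,\cE .
\end{equation}
The density of $R_s$ and its time integral are
\begin{equation}\label{eq:green}
 q_s(r)=\frac{1}{\sqrt{4\pi s}}\,e^{-(r-s)^2/(4s)},\qquad\int_0^\infty q_s(r)\,ds=\min(1,e^r).
\end{equation}
Let $\vartheta_\delta$ be a smooth probability density supported in $(0,\delta)$, and set
\[
 u_\delta(r,s)=\iint u(r-r',s+s')\,\vartheta_\delta(r')\vartheta_\delta(s')\,dr'ds'.
\]
This function is nonnegative and smooth on $\R\times[0,\infty)$. By \eqref{eq:doubled},
\[
 (\partial_r^2+\partial_r+\partial_s)u_\delta\le g_\delta:=(k*\vartheta_\delta)(r)+\cE\,\mathbf 1_{\{r<\delta\}}+\cE\sqrt{2(s+\delta)}\,\vartheta_\delta(r).
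\]
The operator on the left is the generator of $(R_s,s)$. Apply It\^o's formula up to the time $\min(\tau,L,\inf\{s:R_s=-L\})$ and let $L\to\infty$. Since $u_\delta\ge0$ and $g_\delta\ge0$, Fatou's lemma gives
\[
 \E\,u_\delta(t,\tau)\le u_\delta(0,0)+\int_0^\infty\!\!\int_\R g_\delta(r,s)\,q_s(r)\,dr\,ds .
\]
By \eqref{eq:green} and \eqref{eq:Ia}, the first two terms of $g_\delta$ contribute at most $\cE+(1+\delta)\cE$. Since $q_s(r)\le(4\pi s)^{-1/2}e^{r/2-s/4}$, dominated convergence shows that the contribution of the third term tends to
\[
 \cE\int_0^\infty\sqrt{2s}\,q_s(0)\,ds=2\sqrt{2/\pi}\;\cE\le2\,\cE
\]
as $\delta\to0$. Moreover $u_\delta\to u$ pointwise and $u(0,0)=0$. A second use of Fatou's lemma yields $\E\,u(t,\tau)\le4\cE$, which is \eqref{eq:stopped}.

\textbf{Step III.} It remains to replace $\tau$ by $t$. Wald's identities give $\E\tau=t$ and
\[
 \E(\tau-t)^2=2\,\E\beta_\tau^2=2t .
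\]
Since $8K\le1$, there is $\alpha\in[0,\frac12]$ with $\alpha(1-\alpha)=2K$, and then $\alpha\le4K$. The process $e^{2Ks-\alpha R_s}$ is a positive martingale, so
\[
 \E\,e^{2K\tau}\le e^{\alpha t}\le e^{4Kt},\qquad\E\,e^{2K\max(\tau,t)}\le2e^{4Kt}.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:stopped} and \eqref{eq:speed},
\[
 \E\,W(\nu_t,\rho_\tau)\le\sqrt{8\cE}\,e^{2Kt},\qquad
 \E\,W(\rho_\tau,\rho_t)\le2\sqrt{\cE}\,(2e^{4Kt})^{1/2}\sqrt2=4\sqrt{\cE}\,e^{2Kt}.
\]
The triangle inequality and $\sqrt8+4<7$ finish the proof.
\end{proof}

\begin{remark}
The clock deviates from $t$ by about $\sqrt t$, while the gradient flow moves at speed at most $\sqrt{\cE/t}$ when $K=0$. These two factors cancel, which is why the bound is uniform in time without any spectral gap. The proof uses only the metric structure and Lemma~\ref{lem:flow}, so it applies to gradient flows with these properties in any metric space.
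\end{remark}

\section{The Langevin dynamics and the crystal}\label{sec:proofs}

We first check that the kinetic evolution is inertial when the force is Lipschitz. For $C^\infty$ potentials on $\R^n$, inequality \eqref{eq:Ic} is \cite[Theorem~1.2]{LiLu}. Our approximations of singular potentials are only $C^{1,1}$, so we include a proof. It follows the strategy of \cite{Lu,LiLu}.

\begin{lemma}\label{lem:inertial}
Let $\epsilon=1$. Suppose that $\nabla V$ is $L$-Lipschitz on $\R^n$, that $V+K|x|^2/2$ is convex, and that $V\ge c_1|x|-c_2$. Let $f_t$ be the law of $(X_t,v_t)$, and suppose that $f_0\le C\pi$. Then $f_t\le C\pi$ for all $t$, and $\nu_t=\Law X_t$ is inertial with energy $H_0=H(f_0\,|\,\pi)$.
\end{lemma}

\begin{proof}
We take $k(t)=2H(f_t\,|\,\nu_t\otimes\kappa)$.

\textbf{Verification of \eqref{eq:Ia}.} Run the Hamiltonian flow for a time $\delta$, then the Ornstein--Uhlenbeck dynamics of $v$ for a time $\delta$, and repeat. Let $f^i$ be the law after $i$ rounds, and let $k^i$ be the corresponding value of $k$. Both steps preserve $\pi$, so $f^i\le C\pi$. The first step preserves $H(\cdot\,|\,\pi)$. The second keeps the position fixed and, by the Gaussian logarithmic Sobolev inequality, multiplies the last term in \eqref{eq:chain} by at most $e^{-2\delta}$. Hence
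\[
 H(f^{i-1}\,|\,\pi)-H(f^i\,|\,\pi)\ge\tfrac12(e^{2\delta}-1)k^i\ge\delta k^i .
\]
The coefficients are Lipschitz, so $f^{\lfloor t/\delta\rfloor}\to f_t$ weakly as $\delta\to0$. Thus $f_t\le C\pi$. Summing over $i$ and using lower semicontinuity and Fatou's lemma, we get
\[
 F(\nu_t)+\tfrac12k(t)+\int_0^tk=H(f_t\,|\,\pi)+\int_0^tk\le H_0 .
\]
This proves \eqref{eq:Ia}. The bound $f_t\le C\pi$ also shows that all moments of $(X_t,v_t)$ are bounded in time.

\textbf{Verification of \eqref{eq:Ib}.} Let $\Xi\sim\kappa$ be independent of the process, and put $X^\eta_t=X_t+\eta\,\Xi$ with $\eta>0$. Let $\varrho(t,\cdot)$ be the density of $X_t^\eta$. Writing $\E_x$ for the conditional expectation given $X_t^\eta=x$, define
\[
 m=\E_xv_t,\qquad\Sigma=\E_x[(v_t-m)\otimes(v_t-m)],\qquad b=\E_x\nabla V(X_t).
\]
The fields $\varrho$, $\varrho m$, $\varrho(\Sigma+m\otimes m)$ and $\varrho b$ are Gaussian convolutions. They are smooth in $x$, their spatial derivatives are continuous in $(t,x)$, and $\varrho>0$. It\^o's formula gives
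\[
 \partial_t\varrho+\dive(\varrho m)=0,\qquad
 \partial_t(\varrho m)+\dive(\varrho\,m\otimes m+\varrho\Sigma)=-\varrho b-\varrho m .
\]
In particular $m$ is $C^1$, and $a=\partial_tm+(m\cdot\nabla)m$ satisfies
\begin{equation}\label{eq:acc}
 \varrho(a+m)=-\dive(\varrho\Sigma)-\varrho b .
\end{equation}
Differentiating the Gaussian kernel yields
\[
 \varrho^{-1}\dive(\varrho\Sigma)=-\eta^{-1}\E_x\big[(v_t-m)\,((v_t-m)\cdot\Xi)\big].
\]
So, for fixed $\eta$, the fields $m$, $\Sigma$, $b$, $\varrho^{-1}\dive(\varrho\Sigma)$ and $a$ are bounded in $L^2(\varrho)$, uniformly in time. Adding $\eta\Xi$ to the position is a Markov kernel, so it does not increase $k$. Applying \eqref{eq:gauss} to the conditional velocity laws, we obtain
\begin{equation}\label{eq:kbound}
 \int\varrho\,\big(|m|^2+\tr\Sigma-n-\log\det\Sigma\big)\,dx\le k(t).
\end{equation}

On any bounded time interval, the superposition principle \cite[Theorem~8.2.1]{AGS} provides a random curve $\xi$ with $\Law\xi_t=\varrho_t$ and $\dot\xi_t=m(t,\xi_t)$. Since $m$ is $C^1$, we have $\ddot\xi_t=a(t,\xi_t)$. Both $\dot\xi$ and $\ddot\xi$ belong to $L^2(dt\otimes d\mathbb P)$. By \eqref{eq:kbound},
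\[
 W^2(\varrho_t,\varrho_{t'})\le\E|\xi_{t'}-\xi_t|^2\le(t'-t)\int_t^{t'}k .
\]
Since $W(\varrho_t,\nu_t)\le\eta\sqrt n$, letting $\eta\to0$ gives \eqref{eq:Ib}.

\textbf{Verification of \eqref{eq:Ic}.} Fix $\sigma\in\cP_2$ with $F(\sigma)<\infty$, and put $D_\eta(t)=\frac12W^2(\varrho_t,\sigma)$. For a given $t$, let $T$ and $A$ be as in Lemma~\ref{lem:brenier} for the pair $(\varrho_t,\sigma)$. The pairs $(\xi_{t\pm\delta},T(\xi_t))$ are admissible couplings, so
\[
 D_\eta(t\pm\delta)-D_\eta(t)\le\E\big[(\xi_{t\pm\delta}-\xi_t)\cdot(\xi_t-T(\xi_t))\big]+\tfrac12\E|\xi_{t\pm\delta}-\xi_t|^2 .
\]
The first and second difference quotients of $\xi$ converge to $\dot\xi$ and $\ddot\xi$ in $L^2(dt\otimes d\mathbb P)$, locally in time. Also $\E|\xi_t-T(\xi_t)|^2=2D_\eta(t)$ is bounded. Using \eqref{eq:acc}, we conclude that
\begin{equation}\label{eq:diffq}
 \frac{D_\eta(t+\delta)-2D_\eta(t)+D_\eta(t-\delta)}{\delta^2}+\frac{D_\eta(t+\delta)-D_\eta(t)}{\delta}\le Q_1+Q_2+o(1),
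\end{equation}
where $o(1)\to0$ in $L^1_{\rm loc}(0,\infty)$ as $\delta\to0$, and
\[
 Q_1=\int\varrho|m|^2dx-\int(x-T)\cdot\dive(\varrho\Sigma)\,dx,\qquad
 Q_2=\E\big[(T(X_t^\eta)-X_t^\eta)\cdot\nabla V(X_t)\big].
\]

To bound $Q_1$, let $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$. The matrix $\chi\varrho\Sigma$ is nonnegative, and so is the singular part of the Hessian of $\Phi$. Therefore
\[
 -\int\chi\,(x-T)\cdot\dive(\varrho\Sigma)\,dx\le\int\chi\varrho\,\Sigma:(I-A)\,dx+\int\varrho\,(x-T)\cdot\Sigma\nabla\chi\,dx .
\]
Applying $z\ge1+\log z$ to the eigenvalues of $\Sigma^{1/2}A\Sigma^{1/2}$ gives
\[
 \Sigma:(I-A)\le\tr\Sigma-n-\log\det\Sigma-\log\det A .
\]
The right-hand side lies in $L^1(\varrho)$ by \eqref{eq:kbound} and \eqref{eq:MA}. Here $S(\varrho_t)$ is finite because $\varrho_t$ is bounded and belongs to $\cP_2$. Now let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$. Since $x-T$, $\Sigma$ and $\varrho^{-1}\dive(\varrho\Sigma)$ lie in $L^2(\varrho)$, we arrive at
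\[
 Q_1\le k(t)+S(\sigma)-S(\varrho_t).
\]

In $Q_2$ we replace $\nabla V(X_t)$ by $\nabla V(X_t^\eta)$ and use $\nabla V(x)\cdot(y-x)\le V(y)-V(x)+\frac K2|y-x|^2$. This gives
\[
 Q_2\le\int V\,d\sigma-\int V\,d\varrho_t+KD_\eta+L\eta\sqrt{2nD_\eta}.
\]
Inserting both bounds into \eqref{eq:diffq} and letting $\delta\to0$, we find
\[
 D_\eta''+D_\eta'\le F(\sigma)-F(\varrho_t)+KD_\eta+k+L\eta\sqrt{2nD_\eta}\qquad\text{in }\mathcal D'(0,\infty).
\]
As $\eta\to0$, we have $D_\eta\to D$ uniformly and $\liminf F(\varrho_t)\ge F(\nu_t)$. Since $F\ge0$, Fatou's lemma gives \eqref{eq:Ic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}

The process $(\epsilon^{-1}X_{\epsilon^2t},v_{\epsilon^2t})$ solves \eqref{eq:kin} with parameter $1$ and potential $V(\epsilon\,\cdot)$. The overdamped flow transforms in the same way. This scaling preserves $H_0$, replaces $K$ by $K\epsilon^2$, and divides distances by $\epsilon$. We may therefore assume that $\epsilon=1$ and $8K\le1$.

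\textbf{Step I.} Suppose first that $f_0$ has a bounded density with compact support in $\Omega\times\R^n$. For $\lambda\ge1$, consider the Moreau envelope
\[
 V_\lambda(x)=\inf_y\Big\{V(y)+\frac\lambda2|x-y|^2\Big\}.
\]
Its gradient is Lipschitz, and $V_\lambda+K_\lambda|x|^2/2$ is convex with $K_\lambda=K\lambda/(\lambda-K)$. It satisfies $V_\lambda\ge c_1|x|-c_2-c_1^2/2$. As $\lambda\to\infty$, we have $K_\lambda\to K$, $V_\lambda\uparrow V$ on $\R^n$, and $\nabla V_\lambda\to\nabla V$ locally uniformly in $\Omega$.

We add an index $\lambda$ to all objects associated with $V_\lambda$, keeping the same initial data and the same Brownian motion. Dominated convergence gives $Z_\lambda\downarrow Z$ and $\mu_\lambda\to\mu$ in total variation. Moreover $H(f_0\,|\,\pi_\lambda)\to H_0$, and $f_0\le C\pi_\lambda$ with $C$ independent of $\lambda$. By Lemma~\ref{lem:inertial}, the curve $\nu^\lambda$ is inertial for $F_\lambda$ and $K_\lambda$, with energy $H(f_0\,|\,\pi_\lambda)$. The lemma also gives $\nu_t^\lambda\le C'e^{-c_1|x|}$, uniformly in $t$ and $\lambda$.

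Almost surely, the solution of \eqref{eq:kin} stays in a compact subset of $\Omega\times\R^n$ on each bounded time interval. The noise is additive, so Gronwall's inequality gives $X_t^\lambda\to X_t$ almost surely. Together with the uniform tail bound, this shows that $W(\nu_t^\lambda,\nu_t)\to0$ for every $t$, where $\nu_t=\Law X_t$.

The functions $k_\lambda$ are uniformly bounded, so a subsequence converges weak-$*$ in $L^\infty(0,\infty)$ to some $k$. Joint lower semicontinuity gives $F(\nu_t)\le\liminf F_\lambda(\nu_t^\lambda)$, and monotone convergence gives $F_\lambda(\sigma)\to F(\sigma)$ whenever $\sigma\in\cP_2$ and $F(\sigma)<\infty$. Hence \eqref{eq:Ia}--\eqref{eq:Ic} pass to the limit, the last one by Fatou's lemma. So $\nu$ is inertial for $F$ and $K$ with energy $H_0$, and Proposition~\ref{prop:clock} gives \eqref{eq:main}.

\textbf{Step II.} For general $f_0$, let $\mathcal K_M$ be an increasing compact exhaustion of $\Omega\times\R^n$. Let $f_0^M$ be $f_0$ conditioned on $\mathcal K_M\cap\{f_0\le M\}$. By dominated convergence, $H(f_0^M\,|\,\pi)\to H_0$, and the position marginals converge to $\rho_0$ in $\cP_2$. By Lemma~\ref{lem:flow}, the corresponding overdamped flows converge in $\cP_2$ at each time. The laws of $X_t$ converge in total variation. Since $W$ is weakly lower semicontinuous, the estimate of Step~I passes to the limit. \qed

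\subsection{Proof of Corollary~\ref{cor:fdd}}\label{subsec:fdd}

Let $P_t$ be the semigroup of \eqref{eq:over}. Since $V$ is convex, two solutions driven by the same noise never move apart, so $P_t$ does not increase Lipschitz constants. Define
\[
 u_J=g_J,\qquad u_i=g_i\,P_{t_{i+1}-t_i}u_{i+1},\qquad G_i=\prod_{l\le i}g_l(X_{t_l}).
\]
Then $|u_i|\le1$, $\Lip u_i\le(J-i+1)\ell$, and $\E\prod_ig_i(Y_{t_i})=\int u_1\,d\mu$. By telescoping, the difference to be estimated equals
\[
 \sum_{i=1}^{J-1}\E\Big[G_i\,\big(u_{i+1}(X_{t_{i+1}})-P_{t_{i+1}-t_i}u_{i+1}(X_{t_i})\big)\Big].
\]
Let $G$ be the positive or the negative part of $G_i$, and suppose that $z=\E G>0$. Under the measure $z^{-1}G\,d\mathbb P$, the process after time $t_i$ still solves \eqref{eq:kin}. Its law at time $t_i$ is at most $\pi/z$, so it belongs to $\cP_2$ and has relative entropy at most $\log(1/z)$. By Theorem~\ref{thm:main}, the contribution of $G$ to the $i$th term is at most
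\[
 7\epsilon\,z\sqrt{\log(1/z)}\,\Lip u_{i+1}\le\frac{7}{\sqrt{2e}}\,(J-i)\,\ell\epsilon\le4(J-i)\,\ell\epsilon
\]
in absolute value. Summing over both signs and over $i$ gives $4J(J-1)\ell\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:crystal}}\label{subsec:crystal}

\textbf{Part (i).} Adding a constant to $\phi$ does not change $V_N$. Hence $\nabla V_N$ is centered, and the centered parts of both dynamics evolve autonomously. On the Euclidean space of centered configurations, $V_N$ is convex and coercive, so it satisfies \eqref{eq:assump} with $K=0$. The process $(\phi^\circ(\gamma t),p^\circ(\gamma t))$ solves \eqref{eq:kin} on this space with $\epsilon=1/\gamma$, and $\psi^\circ$ solves \eqref{eq:over}. Theorem~\ref{thm:main} and \eqref{eq:data} give
\[
 W\big(\Law\phi^\circ(\gamma N^2t),\Law\psi^\circ(N^2t)\big)\le7\gamma^{-1}\sqrt{C_0N^d}.
\]
Passing from configurations to profiles multiplies distances by $N^{-1-d/2}$, which proves (i).

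\textbf{Part (ii).} The mean square distance to the deterministic function $h^\circ(t)$ is the squared Wasserstein distance to the Dirac mass at $h^\circ(t)$. So (i) and the triangle inequality give
\[
 \big(\E\|h_N^\circ(t)-h^\circ(t)\|^2_{L^2}\big)^{1/2}\le\frac{7\sqrt{C_0}}{\gamma N}+\big(\E\|\hat h_N(t)-h(t)\|_{L^2}^2\big)^{1/2}.
\]
This tends to zero by Lemma~\ref{lem:FS}. The average $\bar\phi$ feels no force, and
\[
 \bar\phi(s)-\bar\phi(0)=\frac{1-e^{-\gamma s}}{\gamma}\,\bar p(0)+\sqrt{\frac2\gamma}\int_0^s\big(1-e^{-\gamma(s-s')}\big)\,d\bar B_{s'},
\]
where $\bar B_s$ has variance $sN^{-d}$. Taking $s=\gamma N^2t$, we obtain
\[
 \E|\bar h_N(t)-\bar h_N(0)|^2\le\frac{C_0}{(\gamma N)^2}+\frac{2t}{N^d}\to0 .
\]
Since \eqref{eq:hydro} conserves the average, (ii) follows.

\textbf{Part (iii).} Take $U(z)=z^2/2$, for which \eqref{eq:hydro} is the heat equation, and $h_0(\theta)=\cos2\pi\theta_1$. Let the variables $\phi_x(0)-Nh_0(x/N)$ and $p_x(0)$ be independent standard Gaussians. Then $h_N(0)\to h_0$ in mean square.

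The relative entropy in \eqref{eq:data} is at most $\E V_N(\phi(0))+\log Z_N$, where $Z_N=\int e^{-V_N}$ over centered configurations. The first term is $O(N^d)$. By the matrix-tree theorem, the product of the nonzero eigenvalues of the graph Laplacian is at least one, so $\log Z_N\le\frac12N^d\log2\pi$. Thus \eqref{eq:data} holds.

By linearity, $\E h_N(t,\theta)=y_N(t)\,h_0(\lfloor N\theta\rfloor/N)$, where
\[
 y_N''+(\gamma N)^2\big(y_N'+4N^2\sin^2(\pi/N)\,y_N\big)=0,\qquad y_N(0)=1,\quad y_N'(0)=0 .
\]
If $\gamma N\to c<\infty$, then $y_N$ converges to the solution of $y''+c^2(y'+4\pi^2y)=0$ with the same data. Since $y'(0)=0$, we have $y(t)\ne e^{-4\pi^2t}$ for all small $t>0$. At such times $h_N(t)$ does not converge in mean square to $h(t)=e^{-4\pi^2t}h_0$. \qed

\section{Conclusions}\label{sec:concl}

For convex potentials, the error of the Smoluchowski--Kramers approximation is controlled by the mass and the initial entropy alone, at all times and in all dimensions. The proof couples a second-order and a first-order evolution variational inequality through a Brownian clock, and it needs no regularity estimate for either evolution. For anharmonic crystals, the bound transfers the hydrodynamic limit of Funaki and Spohn to the inertial dynamics throughout the range $N\gamma_N\to\infty$, and the harmonic crystal shows that this range is sharp.

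For nonconvex potentials our estimate carries the factor $e^{2Kt}$, so it does not reach the hydrodynamic time scale of nonconvex crystals. That case remains open, as do the critical regime $\gamma_N\sim1/N$ for anharmonic interactions and the value of the best constant in \eqref{eq:main}.

\end{document}
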